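\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\dlog}{d\log}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Witt vectors and the de\thinspace Rham-Witt complex]
{On K\"ahler differentials of Witt vectors and the de\thinspace Rham-Witt complex over perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

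\begin{abstract}
Let $p$ be an odd prime. Davis and Patchkoria determined the $p$-power torsion in degree one of the absolute de\thinspace Rham-Witt complex over a $p$-torsion-free perfectoid ring $A$ with a compatible system of $p$-power roots of unity. We give a short and elementary proof of their theorem, which does not need the roots of unity. The main point is that, because the Witt vector Frobenius is surjective, the de\thinspace Rham-Witt complex over $A$ is the ordinary de\thinspace Rham complex of the rings $W_n(A)$. Its torsion can then be read off from one conormal sequence. We also obtain a closed formula for the generators.
\end{abstract}

\maketitle

\section{Introduction}

For an odd prime $p$ and a $\ZZ_{(p)}$-algebra $A$, let $W_{\cdot}\Omega^{\bullet}_A$ be the absolute, $p$-typical de\thinspace Rham-Witt complex of Hesselholt and Madsen \cite{HM04}. In level~$n$ it is a quotient of the de\thinspace Rham complex of $W_n(A)$, by relations which are in general hard to control. The starting point of this paper is that for a $p$-torsion-free perfectoid ring there are no such relations.

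Our goal is Theorem~\ref{Tate theorem} below. For rings containing a compatible system of $p$-power roots of unity, it is the main theorem of Davis and Patchkoria \cite[Theorem~C]{DP22}, which in turn follows Hesselholt's work \cite{Hes06} on the ring of integers in an algebraic closure of a local field. We deduce it from two statements, one about K\"ahler differentials and one about Witt complexes, and we list the three results in the order in which they are proved.

For a perfectoid ring $A$, put $\Ainf = W(A^{\flat})$. There are surjections $\tth_n\colon \Ainf \to W_n(A)$ with principal kernels; they are recalled in Section~\ref{preliminaries}.

\begin{maintheorem} \label{Kahler theorem}
Let $A$ be a $p$-torsion-free perfectoid ring, let $n \geq 1$, and let $f$ generate $\ker \tth_n$. Then the sequence of $W_n(A)$-modules
\[
0 \to W_n(A) \xrightarrow{\,x \mapsto x\,df\,} \Omega^1_{\Ainf}/f\Omega^1_{\Ainf} \xrightarrow{\,\tth_n\,} \Omega^1_{W_n(A)} \to 0
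\]
is exact, and multiplication by $p$ is bijective on its middle term.
\end{maintheorem}

Following \cite{DK14}, call a ring $A$ \emph{Witt-perfect} if $F\colon W_{n+1}(A) \to W_n(A)$ is surjective for all $n \geq 1$. Perfectoid rings have this property.

\begin{maintheorem} \label{comparison theorem}
Let $A$ be a $p$-torsion-free, Witt-perfect $\ZZ_{(p)}$-algebra. Then the canonical map $\Omega^{\bullet}_{W_n(A)} \to W_n\Omega^{\bullet}_A$ is an isomorphism for every $n \geq 1$.
\end{maintheorem}

The idea is that in any Witt complex one has $V(F\omega) = V(1)\,\omega$. When $F$ is surjective, this formula can serve as the definition of $V$ on ordinary differential forms.

Together, the two theorems present $W_n\Omega^1_A$ as the quotient of a $W_n(A)[1/p]$-module by a free $W_n(A)$-submodule of rank one. Its $p$-power torsion is therefore $W_n(A)[1/p]/W_n(A)$. Keeping track of Frobenius, we get the following.

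\begin{maintheorem} \label{Tate theorem}
Let $A$ be any $p$-torsion-free perfectoid ring, and let $n, r \geq 1$.
\begin{enumerate}
\item \label{C1} The module $W_n\Omega^1_A[p^r]$ is free of rank one over $W_n(A)/p^rW_n(A)$.
\item \label{C2} The Tate module $T_p(W_n\Omega^1_A)$ is free of rank one over $W_n(A)$.
\item \label{C3} The module $\varprojlim_F T_p(W_n\Omega^1_A)$ is free of rank one over $\varprojlim_F W_n(A) \cong W(A^{\flat})$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The proof in \cite{DP22} is an induction on $n$. Its base case uses the derived completion of the cotangent complex, de~Jong's alterations, and an embedding of $A$ into a product of perfectoid valuation rings with algebraically closed fraction fields. Its induction step uses a description of the kernel of restriction, which rests on \cite{HM03} and \cite{Dav19}, followed by spectral sequence arguments and a level-by-level construction of generators. None of these ingredients is needed here. Apart from textbook commutative algebra, we use only the definition of a Witt complex and the basic properties of perfectoid rings recalled in Section~\ref{preliminaries}, none of which mentions differentials.
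\end{remark}

\begin{remark}
Two points left open in \cite[Section~1]{DP22} are settled along the way. Theorem~\ref{Tate theorem} holds for rings such as $\ZZ_p[p^{1/p^{\infty}}]^{\wedge}$, which lack the roots of unity. When the roots of unity are present, the explicit elements proposed there are $p$-torsion and generate the $p$-torsion (Corollary~\ref{explicit}). We also recover the perfectoid case of \cite[Theorem~B]{DP22}, now as a consequence (Corollary~\ref{restriction}). These corollaries are in Section~\ref{consequences}, which is not needed for the three theorems above.
\end{remark}

Several of our ideas come from earlier work. The divided Frobenius of Lemma~\ref{divided} is due to Borger and Wieland \cite[12.8]{BW05} and to Hesselholt \cite{Hes15}, who uses it to construct the de\thinspace Rham-Witt complex. Corollary~\ref{invertible} is \cite[Proposition~2.7]{Dav19}, where it has a proof by Bhatt using the cotangent complex. Checking the Witt complex axioms on an explicit candidate is also the method of \cite{Dav19}, for the ring $W(k)$ and a different candidate. The link between $\ker\theta$ and torsion differentials goes back to Fontaine (see \cite{Fon82} for the computation of these differentials), and the level~one case of our generators appears in \cite[Section~3]{DP22}. Finally, Lemma~\ref{normalize} is the normalization underlying the twist $\Ainf\{1\}$ of Bhatt, Morrow and Scholze, who relate that twist to differentials of Witt vectors in \cite[Example~4.24]{BMS18}. We prove all of these statements in the form in which we use them. Our contributions are Theorem~\ref{comparison theorem}, which we have not seen elsewhere, and the elementary proof of Theorem~\ref{Kahler theorem}.

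\begin{notation}
The prime $p$ is always odd. Rings are commutative and unital, graded rings are graded-commutative, and Witt vectors are $p$-typical. We write $\Omega^{\bullet}_S$ for the de\thinspace Rham complex of $S$ over $\ZZ$. For an abelian group $M$, we write $M[p^r]$ for the kernel of $p^r$, and $T_p(M)$ for the limit of these groups along multiplication by $p$. Complete means complete and separated. References to \cite{DP22} follow its arXiv version of March 2020.
\end{notation}

\section{Algebraic preliminaries} \label{preliminaries}

We freely use the Witt vector identities $FV = p$, $xV(y) = V(F(x)y)$ and $F[a] = [a]^p$, and the fact that restriction $R$ commutes with $F$ and $V$. They give
\begin{equation} \label{V power}
V(y)^p = p^{p-1}V(y^p).
\end{equation}
Writing $x \in W_{n+1}(A)$ as $[a] + V(y)$, we deduce
\begin{equation} \label{F lift}
F(x) \equiv R(x)^p \mod pW_n(A).
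\end{equation}

Let $A$ be a $p$-adically complete ring. Its tilt $A^{\flat} = \varprojlim_{x \mapsto x^p} A/pA$ is a perfect ring, whose elements may be viewed as sequences $t = (t^{(0)}, t^{(1)}, \ldots)$ in $A$ with $(t^{(i+1)})^p = t^{(i)}$. Let $\varphi$ be the Frobenius automorphism of $\Ainf = W(A^{\flat})$. By \cite[Lemmas~3.2--3.4]{BMS18}, there is a ring isomorphism $\Ainf \cong \varprojlim_F W_n(A)$ whose components $\tth_n \colon \Ainf \to W_n(A)$ satisfy
\begin{equation} \label{theta relations}
F\tth_{n+1} = \tth_n, \qquad R\tth_{n+1} = \tth_n\varphi^{-1}, \qquad \tth_n([t]) = [t^{(n)}].
\end{equation}
Put $\theta = \tth_1\varphi$ and $I_n = \ker\tth_n$. We also write $\tth_n$ for the induced map on differentials.

A ring $A$ is \emph{perfectoid} \cite[Definition~3.5]{BMS18} if it is $\pi$-adically complete for some $\pi$ with $\pi^p \mid p$ (and hence is $p$-adically complete), Frobenius is surjective on $A/pA$, and $\ker\theta$ is principal.

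\begin{proposition}[{\cite[Lemmas~3.9, 3.10(i), 3.12 and Remark~3.11]{BMS18}}] \label{BMS}
Let $A$ be perfectoid, let $\pi$ be as above, and let $\xi = (\xi_0, \xi_1, \ldots) \in W(A^{\flat})$ generate $\ker\theta$.
\begin{enumerate}
\item \label{BMS surj} The ring $A$ is Witt-perfect, so each $\tth_n$ is surjective.
\item \label{BMS Frob} The $p$-th power map $A/\pi A \to A/\pi^pA$ is bijective.
\item \label{BMS ker} The ideal $I_n$ is generated by the non-zero-divisor $\varphi(\xi)\varphi^2(\xi)\cdots\varphi^n(\xi)$.
\item \label{BMS unit} The Witt component $\xi_1$ is a unit of $A^{\flat}$.
\end{enumerate}
\end{proposition}

We need two standard consequences.

\begin{lemma} \label{reduced}
If $A$ is a $p$-torsion-free perfectoid ring, then $W_n(A)$ is reduced, $\ZZ$-torsion-free and $p$-adically complete.
\end{lemma}

\begin{proof}
The element $\pi$ divides $p$, so it is a non-zero-divisor. A non-zero $a \in A$ can be written $\pi^m b$ with $b \notin \pi A$. Then $b^p \neq 0$ by Proposition~\ref{BMS}(\ref{BMS Frob}), so $a^p \neq 0$. Thus $A$ is reduced. It is $\ZZ$-torsion-free, being a $p$-torsion-free $\ZZ_p$-algebra. Both properties pass to $W_n(A)$, which embeds in $A^n$ by the ghost map. The sequences $0 \to A \xrightarrow{V^n} W_{n+1}(A) \to W_n(A) \to 0$ therefore stay exact modulo each $p^r$, hence after $p$-adic completion, and completeness follows from the five lemma.
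\end{proof}

The next lemma is needed only for Part~(\ref{C3}) of Theorem~\ref{Tate theorem}.

\begin{lemma} \label{normalize}
If $A$ is perfectoid, the ideals $I_n$ have generators $f_n$ such that $f_{n+1} \equiv pf_n \bmod f_n^2$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
Write $\varphi(\xi) = \xi^p + pu$. The image of $u$ in $\Ainf/p\Ainf = A^{\flat}$ is $\xi_1$, so $u$ is a unit. By (\ref{theta relations}), the first Witt component of $\tth_n(\varphi^n(\xi))$ is $\theta(\xi) = 0$. Since $p \geq 3$, Equation~(\ref{V power}) gives $\tth_n(\varphi^n(\xi))^p = p^2\,\tth_n(b_n)$ for some $b_n \in \Ainf$. Hence
\[
\varphi^{n+1}(\xi) = \varphi^n(\xi)^p + p\varphi^n(u) \equiv pu_n \mod I_n,
\]
where $u_n = \varphi^n(u) + pb_n$ is a unit. Take $f_1 = \varphi(\xi)$ and $f_{n+1} = u_n^{-1}\varphi^{n+1}(\xi)f_n$.
\end{proof}

\section{On K\"ahler differentials of Witt vectors}

In this section we prove Theorem~\ref{Kahler theorem}. The first lemma will be used again for Theorem~\ref{comparison theorem}.

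\begin{lemma} \label{divided}
Let $\rho, \phi\colon S \to T$ be ring homomorphisms, with $T$ $p$-torsion-free, and suppose that $\phi(x) = \rho(x)^p + p\delta(x)$ for some function $\delta\colon S \to T$. Then $\phi$ extends to a homomorphism of graded rings $F\colon \Omega^{\bullet}_S \to \Omega^{\bullet}_T$ with
\begin{equation} \label{Fd}
F(dx) = \rho(x)^{p-1}d\rho(x) + d\delta(x).
\end{equation}
We have $dF = pFd$, and the map $\Omega^i_S \to \Omega^i_T$ induced by $\phi$ through functoriality is $p^iF$.
\end{lemma}

\begin{proof}
Write $\bar x = \rho(x)$, and let $D(x)$ be the right side of (\ref{Fd}). Because $T$ is $p$-torsion-free,
\begin{align*}
\delta(x+y) &= \delta(x) + \delta(y) + P(\bar x, \bar y),\\
\delta(xy) &= \bar x^p\delta(y) + \bar y^p\delta(x) + p\delta(x)\delta(y),
\end{align*}
where $P(X,Y) = (X^p + Y^p - (X+Y)^p)/p \in \ZZ[X,Y]$. Over $\ZZ[X,Y]$ we have $dP = X^{p-1}dX + Y^{p-1}dY - (X+Y)^{p-1}d(X+Y)$, so $D$ is additive. Differentiating the second identity gives
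\[
D(xy) = \big(\bar x^p + p\delta(x)\big)D(y) + \big(\bar y^p + p\delta(y)\big)D(x) = \phi(x)D(y) + \phi(y)D(x).
\]
Thus $D$ induces a $\phi$-linear map $\Omega^1_S \to \Omega^1_T$, which we extend to exterior algebras. The last two assertions can be checked on the ring generators $x$ and $dx$, where they follow from $d\phi(x) = pD(x)$ and $dD(x) = 0$.
\end{proof}

\begin{corollary} \label{invertible}
If $k$ is a perfect ring of characteristic $p$, then multiplication by $p$ is bijective on $\Omega^1_{W(k)}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{divided} with $\rho$ the identity and $\phi$ the Frobenius automorphism of $W(k)$. On $\Omega^1_{W(k)}$, the map $p \circ F = F \circ p$ is induced by an automorphism, so it is bijective.
\end{proof}

The following lemma is our only means of showing that a differential is non-zero.

\begin{lemma} \label{conormal}
Let $f$ be a non-zero-divisor in a ring $B$, and suppose that $S = B/fB$ is reduced and $\ZZ$-torsion-free. Then the map $S \to \Omega^1_B/f\Omega^1_B$, $s \mapsto s\,df$, is injective.
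\end{lemma}

\begin{proof}
Let $s \neq 0$. As $S$ is reduced, some minimal prime $\mathfrak{p}$ does not contain $s$, and $K = S_{\mathfrak{p}}$ is a field. It has characteristic zero because $S$ is $\ZZ$-torsion-free. Localizing the exact sequence $0 \to S \xrightarrow{f} B/f^2B \to S \to 0$ at $\mathfrak{p}$ gives an exact sequence
\[
0 \to K \xrightarrow{\,f\,} C \to K \to 0,
\]
in which $C$ is a local $\QQ$-algebra whose maximal ideal $fC$ has square zero. The map $C \to K$ has a ring-theoretic section: lift a transcendence basis of $K/\QQ$, and then use that simple roots of polynomials lift uniquely from $K$ to $C$. So $C = K \oplus Kf$ is the ring of dual numbers over $K$. Taking the coefficient of $f$ defines a derivation $B \to K$ which sends $f$ to $1$. The corresponding $S$-linear map $\Omega^1_B/f\Omega^1_B \to K$ sends $s\,df$ to $s \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kahler theorem}]
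By Proposition~\ref{BMS}, $f$ is a non-zero-divisor and $W_n(A) = \Ainf/f\Ainf$. The displayed sequence is the conormal sequence of this quotient, so it is right exact \cite[Theorem~25.2]{Mat89}. It is exact on the left by Lemmas~\ref{reduced} and~\ref{conormal}. By Corollary~\ref{invertible}, $\Omega^1_{\Ainf}$ is an $\Ainf[1/p]$-module, and hence so is the cokernel of multiplication by $f$ on it.
\end{proof}

\section{Proof of Theorem~\ref{comparison theorem}} \label{comparison section}

\begin{definition}[{\cite[Introduction]{HM04}}]
A \emph{Witt complex} over a $\ZZ_{(p)}$-algebra $A$ is an inverse system $(E_n^{\bullet}, R)_{n \geq 1}$ of differential graded rings, together with ring maps $\lambda\colon W_n(A) \to E^0_n$, graded ring maps $F\colon E^{\bullet}_{n+1} \to E^{\bullet}_n$, and graded additive maps $V\colon E^{\bullet}_n \to E^{\bullet}_{n+1}$. These maps must commute with $R$, the map $\lambda$ must commute with $F$ and $V$, and we require
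\[
V(F(\omega)\eta) = \omega V(\eta), \quad FV = p, \quad FdV = d, \quad Fd\lambda[a] = \lambda[a]^{p-1}d\lambda[a] \quad (a \in A).
\]
The de\thinspace Rham-Witt complex $W_{\cdot}\Omega^{\bullet}_A$ is the initial Witt complex over $A$.
\end{definition}

In this section $A$ is as in Theorem~\ref{comparison theorem}. Let $E_n^{\bullet} = \Omega^{\bullet}_{W_n(A)}$, with $R$ induced by restriction of Witt vectors. We will make this into a Witt complex and check that it is initial.

The ring $W_n(A)$ is $p$-torsion-free, so by (\ref{F lift}) we may apply Lemma~\ref{divided} to the pair $R, F\colon W_{n+1}(A) \to W_n(A)$. This gives graded ring maps $F\colon E^{\bullet}_{n+1} \to E^{\bullet}_n$ with $dF = pFd$. They commute with $R$ because $\delta$ does, and $Fd[a] = [a]^{p-1}d[a]$ because $\delta([a]) = 0$.

Let $\Phi\colon E^{\bullet}_{n+1} \to E^{\bullet}_n$ be the map induced by the Witt vector Frobenius through functoriality, so that $\Phi = p^iF$ in degree~$i$. As $A$ is Witt-perfect, $\Phi$ is the map from the de\thinspace Rham complex of a ring to that of a quotient ring. So $\Phi$ is surjective, and its kernel is the ideal generated by the elements $y$ and $dy$ for $y \in W_{n+1}(A)$ with $F(y) = 0$. It follows that $F$ is surjective, and that $E^i_n = p^iE^i_n$ for all $i$ and $n$.

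Let $v_n = V(1) \in W_n(A)$, with $v_1 = 0$. Then $R(v_{n+1}) = v_n$, $F(v_{n+1}) = p$ and $v_n^2 = pv_n$. We write $v$ for $v_{n+1}$.

\begin{lemma} \label{V exists}
If $\omega \in E^i_{n+1}$ and $F\omega = 0$, then $v\omega = 0$.
\end{lemma}

\begin{proof}
If $y \in W_{n+1}(A)$ and $F(y) = 0$, then $vy = V(F(y)) = 0$. This is the case $i = 0$. Differentiating gives $v\,dy = -y\,dv$, and so
\[
pv\,dy = v^2\,dy = -vy\,dv = 0.
\]
Thus $pv$ annihilates $\ker\Phi$. For $i \geq 1$, write $\omega = p^i\eta$. Then $\Phi\eta = F\omega = 0$, and hence $v\omega = p^iv\eta = 0$.
\end{proof}

Since $F$ is surjective, Lemma~\ref{V exists} lets us define an additive map $V\colon E^{\bullet}_n \to E^{\bullet}_{n+1}$ by
\begin{equation} \label{V def}
V(F\omega) = v\omega.
\end{equation}
In degree zero it is the Verschiebung on Witt vectors.

\begin{lemma} \label{FdV1}
For all $n \geq 1$ we have $F(dv_{n+1}) = 0$.
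\end{lemma}

\begin{proof}
From $v_n^2 = pv_n$ we get $v_n^{p-1} = p^{p-2}v_n$ and $\delta(v_{n+1}) = 1 - p^{p-2}v_n$. Thus (\ref{Fd}) reads
\[
F(dv_{n+1}) = (v_n - 1)\,p^{p-2}\,dv_n.
\]
As $p \geq 3$, it is enough to show that $p\,dv_n = 0$. This is clear for $n = 1$. For $n \geq 2$, we may assume inductively that $F(dv_n) = 0$. Then $v_n\,dv_n = 0$ by Lemma~\ref{V exists}, and $p\,dv_n = d(v_n^2) = 2v_n\,dv_n = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison theorem}]
Take $\lambda$ to be the identity. Only the axioms involving $V$ remain to be checked, and we may check them on elements $F\eta$, since $F$ is surjective. Using (\ref{V def}), and Lemma~\ref{FdV1} in the last line, we find
\begin{align*}
RV(F\eta) &= v_nR\eta = V(FR\eta) = VR(F\eta),\\
V(F\omega\cdot F\eta) &= v\omega\eta = \omega V(F\eta),\\
FV(F\eta) &= F(v\eta) = pF\eta,\\
FdV(F\eta) &= F(dv\cdot\eta + v\,d\eta) = pF(d\eta) = d(F\eta).
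\end{align*}
So $E$ is a Witt complex.

Let $(E', \lambda)$ be any Witt complex over $A$. By the universal property of the de\thinspace Rham complex (note that $2$ is invertible in $W_n(A)$), the map $\lambda$ extends uniquely to maps of differential graded rings $\lambda\colon E_n \to E'_n$, and these commute with $R$. The ring $E^{\bullet}_{n+1}$ is generated by $W_{n+1}(A)$ and the elements $d[a]$ and $dV(y)$, for $a \in A$ and $y \in W_n(A)$. On these generators the axioms prescribe $F$ by the same formulas in $E$ and in $E'$, so $\lambda$ commutes with $F$. Finally,
\[
V\lambda(F\omega) = V(F\lambda(\omega)) = V(1)\lambda(\omega) = \lambda(v\omega) = \lambda V(F\omega),
\]
so $\lambda$ commutes with $V$. Hence $E$ is initial.
\end{proof}

\section{On $p$-power torsion and the Tate module}

\begin{proof}[Proof of Theorem~\ref{Tate theorem}]
By Theorem~\ref{comparison theorem} and Proposition~\ref{BMS}(\ref{BMS surj}), we may identify $W_n\Omega^1_A$ with $\Omega^1_{W_n(A)}$. Choose $f_n$ as in Lemma~\ref{normalize}. Division by $p$ makes sense in $\Omega^1_{\Ainf}$ by Corollary~\ref{invertible}, and we set
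\begin{equation} \label{alpha}
\alpha_n^{(r)} = \tth_n(p^{-r}df_n) \in W_n\Omega^1_A.
\end{equation}
Apply the snake lemma to multiplication by $p^r$ on the sequence of Theorem~\ref{Kahler theorem}. Since $p^r$ is bijective on the middle term, the connecting map is an isomorphism
\[
W_n\Omega^1_A[p^r] \xrightarrow{\ \sim\ } W_n(A)/p^rW_n(A),
\]
and by construction it sends $\alpha_n^{(r)}$ to $1$. This proves (\ref{C1}).

We have $p\alpha_n^{(r+1)} = \alpha_n^{(r)}$, so $\alpha_n = (\alpha_n^{(r)})_r$ lies in $T_p(W_n\Omega^1_A)$. Multiplication by $\alpha_n$ identifies this module with $\varprojlim_r W_n(A)/p^rW_n(A)$, which is $W_n(A)$ by Lemma~\ref{reduced}. This proves (\ref{C2}).

Differentiating the congruence of Lemma~\ref{normalize} gives $df_{n+1} = p\,df_n + f_n\eta$ for some $\eta \in \Omega^1_{\Ainf}$. In degree one, $pF$ is the functorial map $\Phi$ of Section~\ref{comparison section}, and $\Phi\tth_{n+1} = \tth_n$ by (\ref{theta relations}). Therefore
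\[
F(\alpha_{n+1}^{(r)}) = \Phi(\alpha_{n+1}^{(r+1)}) = \tth_n(p^{-r-1}df_{n+1}) = \tth_n\big(p^{-r}df_n + f_n\,p^{-r-1}\eta\big) = \alpha_n^{(r)}.
\]
So $F(x\alpha_{n+1}) = F(x)\alpha_n$ for all $x \in W_{n+1}(A)$. The isomorphisms in (\ref{C2}) thus form an isomorphism of inverse systems along $F$, and passing to the limit proves (\ref{C3}).
\end{proof}

\begin{remark}
The isomorphism in (\ref{C2}) can be stated without choices: it is the natural map $I_n/I_n^2 \to T_p(W_n\Omega^1_A)$ given by $x \mapsto (\tth_n(p^{-r}dx))_r$.
\end{remark}

\section{Further consequences} \label{consequences}

Throughout this section, $A$ is a $p$-torsion-free perfectoid ring. We first make (\ref{alpha}) explicit in the setting of \cite[Theorem~C]{DP22}. For $r = 1$, the elements below are those proposed in \cite[Section~1]{DP22}.

\begin{corollary} \label{explicit}
Suppose $A$ contains elements $\zeta_{p^m}$, $m \geq 1$, with $\zeta_{p^{m+1}}^p = \zeta_{p^m}$ and $1 + \zeta_p + \cdots + \zeta_p^{p-1} = 0$. Then $[\zeta_{p^n}] - 1$ divides $p^n$ in $W_n(A)$, and the generators in the proof of Theorem~\ref{Tate theorem} may be taken to be
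\[
\alpha_n^{(r)} = \frac{p^n}{[\zeta_{p^n}] - 1}\,\dlog[\zeta_{p^{n+r}}].
\]
Then $\alpha_n$ is the unique element of $T_p(W_n\Omega^1_A)$ with $([\zeta_{p^n}] - 1)\alpha_n = (\dlog[\zeta_{p^r}])_r$, so it is the canonical generator of \cite[Section~5]{DP22}.
\end{corollary}

\begin{proof}
Let $\varepsilon = (1, \zeta_p, \zeta_{p^2}, \ldots) \in A^{\flat}$. By \cite[Example~3.16]{BMS18}, $I_n$ is generated by $f_n = \sum_{j=0}^{p^n-1}[\varepsilon]^j$. These generators are as in Lemma~\ref{normalize}, because $f_{n+1}/f_n = \sum_{j=0}^{p-1}[\varepsilon]^{jp^n}$ and $[\varepsilon]^{p^n} \equiv 1 \bmod f_n$. Put $t = \tth_n([\varepsilon]) = [\zeta_{p^n}]$. From $p^{-r}\dlog[\varepsilon] = \dlog[\varepsilon^{1/p^r}]$ we obtain
\[
\alpha_n^{(r)} = \Big(\sum_{j=0}^{p^n-1} jt^j\Big)\dlog[\zeta_{p^{n+r}}],
\qquad
(t-1)\sum_{j=0}^{p^n-1} jt^j = p^nt^{p^n} - t\,\tth_n(f_n) = p^n.
\]
In particular $t-1$ is a non-zero-divisor in $W_n(A)$, and all the claims follow.
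\end{proof}

Next we recover the perfectoid case of \cite[Theorem~B]{DP22}. (That theorem also covers rings of integers in algebraic extensions of $\QQ_p$, which we do not treat.)

\begin{corollary} \label{restriction}
For every $n \geq 1$, the following sequence is exact:
\[
0 \to A \xrightarrow{(-d,\,p^n)} \Omega^1_A \oplus A \xrightarrow{V^n + dV^n} W_{n+1}\Omega^1_A \xrightarrow{R} W_n\Omega^1_A \to 0.
\]
\end{corollary}

\begin{proof}
Put $W = W_{n+1}(A)$ and $N = V^n(A) = \ker(R\colon W \to W_n(A))$. Since $F^n$ is surjective in every degree, $N = V^n(1)W$ and $V^n(\Omega^1_A) = N\Omega^1_W$. Exactness at the last two terms is thus the conormal sequence of $W \to W/N$. The first map is clearly injective, and its composite with the second is zero because $Vd = pdV$ in any Witt complex \cite[Lemma~1.2.1]{HM04}.

Let $J = \ker(R\tth_{n+1}) = \varphi(I_n)$, so that $N = J/I_{n+1}$. By Lemma~\ref{conormal}, the map $d\colon J/J^2 \to \Omega^1_{\Ainf}/J\Omega^1_{\Ainf}$ is injective. Dividing both sides by the image of $I_{n+1}$, we see that $d\colon N/N^2 \to \Omega^1_W/N\Omega^1_W$ is injective.

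Now suppose that $V^n(\omega) + dV^n(a) = 0$. By the above, $V^n(a) \in N^2 = V^n(p^nA)$, say $a = p^na_0$. Then $\eta = \omega + da_0$ satisfies $V^n(\eta) = 0$, and we must show that $\eta = 0$. We have $p^n\eta = F^nV^n(\eta) = 0$, so $\eta = b\alpha_1^{(n)} = bF^n(\alpha_{n+1}^{(n)})$ for some $b \in A$. Then $0 = V^n(\eta) = V^n(b)\alpha_{n+1}^{(n)}$, so $V^n(b) \in N \cap p^nW$. This intersection is $p^nN$, as $W/N$ is $p$-torsion-free. Hence $b \in p^nA$ and $\eta = 0$.
\end{proof}

\begin{remark}
The same method shows that $T_p(\Omega^1_{A/\ZZ_p})$ is free of rank one over $A$, which is \cite[Theorem~A]{DP22}. Indeed, $\Omega^1_{\Ainf/\ZZ_p}$ is the cokernel of $\Ainf \otimes_{\ZZ_p} \Omega^1_{\ZZ_p} \to \Omega^1_{\Ainf}$, so $p$ is bijective on it by Corollary~\ref{invertible}. If $B$ is a $\ZZ_p$-algebra, the derivation in Lemma~\ref{conormal} can be made $\ZZ_p$-linear by using a transcendence basis of $K/\QQ_p$. So Theorem~\ref{Kahler theorem} also holds for differentials over $\ZZ_p$, and we conclude as in the proof of Theorem~\ref{Tate theorem}.
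\end{remark}

\end{document}
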